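\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bc}{\mathbf{c}}

\title{Linear Repair of Scalar MDS Codes Without Subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scalar $(n,k)$ Maximum Distance Separable (MDS) code over a field $\F$ stores one symbol of each codeword per node. Known ways of repairing such a code with fewer than $k$ symbols either split symbols over a subfield or use nonlinear maps. We show that neither is needed when several codewords are repaired together. Over \emph{every} sufficiently large field, prime fields and the reals included, we construct a scalar MDS code in which \emph{every} node has an $\F$-linear repair scheme within a factor $\exp(5\sqrt{\ln r})$ of the cutset bound, where $r=n-k$. At any fixed rate this reduces the bandwidth from $k$ to $k^{o(1)}$. The code is a Reed--Solomon code with one entry changed in each column of its parity-check matrix, and at most $r$ codewords are repaired at a time. We also show that: $(a)$ Reed--Solomon codes themselves gain nothing; $(b)$ no scalar MDS code with $k\ge2$ can go below $2r/(r+1)$ times the cutset bound; and $(c)$ almost every code of fixed rate can be repaired with $k/2+O(\sqrt k)$ symbols. Hence the optimal bandwidth is $n/r^{1-o(1)}$.
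\end{abstract}

\begin{IEEEkeywords}
Interference Alignment, Scalar MDS Codes, Repair Bandwidth, Prime Fields
\end{IEEEkeywords}

\section{Introduction}

A storage system protected by a scalar $(n,k)$ MDS code cuts its data into \emph{stripes} of $k$ symbols of a field $\F$. It encodes every stripe with the same linear code and places one symbol of each codeword on each of $n$ nodes. When a node fails, the usual procedure downloads $k$ symbols for every symbol lost. If all surviving nodes help, the cutset bound \cite{Dimakis} allows much less. With $r=n-k$, the download per lost symbol need only satisfy
\begin{align}
\label{eq:cutset}
\gamma \ge \frac{n-1}{r},
\end{align}
and the right side is bounded at any fixed rate.

Scalar codes appear badly placed to approach (\ref{eq:cutset}). An $\F$-linear function of one symbol reveals either all of it or none of it. Two ways around this obstacle are known. The first regards a symbol as a vector over a subfield \cite{Shanmugam,GW,TYB}, and is unavailable when $\F$ is a prime field or $\mathbb{R}$. The second gives up linearity. Con and Tamo \cite{ConTamo} took this route after observing that, for one codeword over a prime field, every linear scheme is trivial.

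A failed node, however, loses a symbol from each of many stripes, and a helper may combine symbols from different stripes. This raises the following question: \emph{how small can the bandwidth of a scalar MDS code be under $\F$-linear repair, if any number of stripes may be repaired together?} The available evidence is negative. Sun \cite{Sun4} proved that for every $(4,2)$ code, joint $\F$-linear repair is no better than decoding all the data. To our knowledge, no scalar MDS code was known to do better than $k$ in this model.

This paper answers the question up to a factor $r^{o(1)}$. Let $\gamma^*$ be the infimum, over scalar $(n,k)$ MDS codes on $\F$ and over $\F$-linear schemes, of the bandwidth of the worst node. For $2\le k\le n-2$ and every field with at least $\binom{n-1}{r-1}+3$ elements, we prove that
\begin{align}
\label{eq:main}
\frac{2(n-1)}{r+1}\;\le\;\gamma^*\;\le\;\frac{n-1}{r}\,\exp\big(5\sqrt{\ln r}\big).
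\end{align}
Thus \emph{linear repair without a subfield attains the exponent of the cutset bound, but never the bound itself}. The choice of code matters. At a fixed rate of at least $1/2$, Reed--Solomon codes need exactly $k$ symbols, almost every real code needs between $\Omega(\sqrt k)$ and $k/2+O(\sqrt k)$, and our codes need $k^{o(1)}$.

Our scheme is an instance of \emph{interference alignment}. We arrange the parity checks of $\ell$ stripes into $\ell$ equations in which a Vandermonde column contributes a matrix of rank one. A helper with such a column sends one symbol instead of $\ell$. Changing a single entry of the failed node's column adds a multiple of the identity to its matrix, which makes its $\ell$ symbols decodable. The difficulty is that every node may fail, so every column must be changed, and each change can destroy the alignment needed by the other nodes. We resolve this conflict by placing the changes on a sphere and forming the equations along its tangent directions.

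\section{Connection to Related Work}

Interference alignment was brought to exact repair in \cite{WuDimakis}. Matrices of the form ``identity plus rank one'' were used in \cite{Shah,Suh} to keep the desired symbols at full rank while the interference collapses, and they play that role here too. In those works, and in later array codes that meet (\ref{eq:cutset}) such as \cite{YeBarg}, the encoder does not apply one scalar code to every stripe. Here it does, and stripes interact only during repair.

Repair of scalar codes over a subfield began with \cite{Shanmugam}. Guruswami and Wootters \cite{GW} characterized such schemes through dual codewords, and our Lemma~\ref{lem:char} is the array version of that characterization (see also \cite{Hulett}). Tamo, Ye and Barg \cite{TYB} met (\ref{eq:cutset}) with Reed--Solomon codes, and showed that scalar codes need extension degree $\exp(\Omega(k\log k))$ to do so. Over large prime fields, nonlinear maps approach (\ref{eq:cutset}) for several families of Reed--Solomon codes \cite{ConTamo}. They also do so for random codes, with vanishing error \cite{SunGen}. None of these schemes is $\F$-linear.

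The closest work is \cite{Sun4}. It studies joint processing of many codewords, separates $\F$-linear schemes from more general ones, and settles the $\F$-linear $(4,2)$ case by an eigenspace argument. Theorem~\ref{thm:limits}$(a)$ extends that result to all Reed--Solomon codes. Our other results show that it is far from the general picture.

We borrow three further ideas. Guruswami and Rawat \cite{GR} perturbed a parity-check matrix and divided the nodes into groups, obtaining array codes with small sub-packetization. The sphere construction is Behrend's \cite{Behrend}, and our use of it parallels the induced matchings of Ruzsa and Szemer\'edi \cite{RS}. Finally, Section~\ref{sec:typical} uses the classical matrix factorization of a quadratic form \cite{BEH}.

\section{Interference Alignment Across Stripes}

\subsection{A $(6,3)$ Example}

Consider the code over ${\sf GF}(11)$ with parity checks
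\begin{align*}
\sum_{j=1}^5 c_j=0,\qquad \sum_{j=1}^5 j\,c_j+c_6=0,\qquad \sum_{j=1}^5 j^2c_j=0 .
\end{align*}
A $3\times3$ minor of its parity-check matrix is either a Vandermonde determinant or $\pm(j^2-j'^2)$ with $1\le j<j'\le5$. Hence the code is MDS.

Suppose that node 6 fails, and take two stripes $(x_j)$ and $(y_j)$. Add the first check on $x$ to the second check on $y$. Then add the second check on $x$ to the third check on $y$. This gives
\begin{align*}
y_6=-\sum_{j=1}^5 (x_j+jy_j),\qquad x_6=-\sum_{j=1}^5 j\,(x_j+jy_j).
\end{align*}
Helper $j$ enters both equations through the single symbol $x_j+jy_j$. So five symbols repair two stripes, where separate repair needs six.

\subsection{Matrix Notation}

Let $\bH=(h_{e,j})\in\F^{r\times n}$ be a parity-check matrix, with rows $e=0,\ldots,r-1$ and columns $\bh_1,\ldots,\bh_n$. The code is MDS if every $r\times r$ minor of $\bH$ is nonzero. For a batch of $\ell$ stripes, node $j$ stores a vector $\bc_j\in\F^\ell$, and $\sum_j h_{e,j}\bc_j=\mathbf{0}$ for every $e$.

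In a \emph{linear scheme} for node $i$, each helper $j\ne i$ sends $\mathbf{P}_j\bc_j$ for some $\mathbf{P}_j\in\F^{\beta_j\times\ell}$. The vector $\bc_i$ must be an $\F$-linear function of these messages. The bandwidth is
\begin{align*}
\gamma=\frac1\ell\sum_{j\ne i}\beta_j .
\end{align*}
Given $\bM_0,\ldots,\bM_{r-1}\in\F^{\ell\times\ell}$ and $\bh\in\F^r$, write $\bM(\bh)=\sum_e h_e\bM_e$.

\begin{lemma}
\label{lem:char}
Node $i$ has a linear scheme with batch size $\ell$ and downloads $(\beta_j)$ if and only if there are $\bM_0,\ldots,\bM_{r-1}$ such that
\begin{align}
\label{eq:align}
\rank\,\bM(\bh_i)=\ell,\qquad \rank\,\bM(\bh_j)\le\beta_j\quad (j\ne i).
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:char}.
\end{IEEEproof}

The first condition in (\ref{eq:align}) is decodability, and the second is alignment. In the example, $\bM(\bh)=\left[\begin{smallmatrix}h_0&h_1\\h_1&h_2\end{smallmatrix}\right]$. This matrix has rank one at $(1,j,j^2)$ and rank two at $(0,1,0)$.

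\section{A Framework for Repairing All Nodes}
\label{sec:framework}

The framework has four parts: (1) a code structure built on a combinatorial pattern; (2) alignment of the helpers; (3) decodability of the failed node; and (4) the MDS property. We assume $2\le k\le n-2$ in this section and the next two.

\subsection{Code Structure}

\begin{definition}
An \emph{$(m,\ell)$-pattern} for $r$ rows consists of a set $B\subseteq\{0,\ldots,r-1\}$ of size $m$ and, for each $b\in B$, a set $A_b$ of $\ell$ integers, such that
\begin{align}
\label{eq:pattern}
b+u-v\in\{0,\ldots,r-1\}\setminus B\qquad\text{for all distinct } u,v\in A_b .
\end{align}
\end{definition}

Fix such a pattern. Assign to each node $j$ a row $b(j)\in B$, using each row for at most $\lceil n/m\rceil$ nodes. Nodes with the same row form a \emph{group}. Choose distinct nonzero $a_1,\ldots,a_n\in\F$, and set
\begin{align}
\label{eq:code}
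h_{e,j}=\begin{cases}a_j^e+t_j,& e=b(j),\\ a_j^e,& e\ne b(j).\end{cases}
\end{align}
The values $t_j\in\F$ will be chosen in Section~\ref{sec:mds}.

\subsection{Alignment of the Helpers}

Suppose that node $i$ fails, and let $b=b(i)$. Label the $\ell$ stripes by the elements of $A_b$. Define $\bM$ by
\begin{align*}
\bM(\bh)_{u,v}=h_{b+u-v},\qquad u,v\in A_b .
\end{align*}
By (\ref{eq:pattern}) all these indices are valid rows. The diagonal of $\bM(\bh)$ reads row $b$, and no other entry reads a row of $B$. Put $\mathbf{p}_j=(a_j^{u})_{u\in A_b}$ and $\mathbf{q}_j=(a_j^{-v})_{v\in A_b}$. Then (\ref{eq:code}) gives
\begin{align}
\label{eq:rankone}
\bM(\bh_j)=\begin{cases}a_j^b\,\mathbf{p}_j\mathbf{q}_j^t,& b(j)\ne b,\\[2pt] a_j^b\,\mathbf{p}_j\mathbf{q}_j^t+t_j\bI,& b(j)=b.\end{cases}
\end{align}
Every helper outside the group of $i$ is therefore aligned in one dimension, and sends the single symbol $\mathbf{q}_j^t\bc_j$. The helpers inside the group send all $\ell$ of their symbols.

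\subsection{Decodability of the Failed Node}

We require
\begin{align}
\label{eq:decode}
t_j\ne0\quad\text{and}\quad t_j+\ell\,a_j^{b(j)}\ne0\qquad\text{for all } j.
\end{align}
Suppose that $\bM(\bh_i)\mathbf{z}=\mathbf{0}$. Multiplying by $\mathbf{q}_i^t$ and using $\mathbf{q}_i^t\mathbf{p}_i=\ell$, we get $(t_i+\ell a_i^b)\,\mathbf{q}_i^t\mathbf{z}=0$. Hence $\mathbf{q}_i^t\mathbf{z}=0$. Now (\ref{eq:rankone}) gives $t_i\mathbf{z}=\mathbf{0}$, so $\mathbf{z}=\mathbf{0}$. Thus $\bM(\bh_i)$ is invertible.

\subsection{The MDS Property and the Field Size}
\label{sec:mds}

Start with all $t_j=0$. Every $r\times r$ minor is then a nonzero Vandermonde determinant. We change $t_1,\ldots,t_n$ one at a time, keeping all minors nonzero.

When $t_j$ is changed, only the $\binom{n-1}{r-1}$ minors that contain column $j$ are affected. Each is an affine function of $t_j$ that is nonzero at $t_j=0$, so each excludes at most one value. Condition (\ref{eq:decode}) excludes at most two more. A valid choice therefore exists whenever
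\begin{align}
\label{eq:field}
|\F|\ge\binom{n-1}{r-1}+3 .
\end{align}
Since $\binom{n-1}{r-1}\ge n-1$, such a field also contains $n$ distinct nonzero elements $a_j$.

\subsection{Summary}

A failed node has at most $\lceil n/m\rceil-1\le(n-1)/m$ helpers in its own group. Together with Lemma~\ref{lem:char}, the four steps above prove the following.

\begin{theorem}
\label{thm:pattern}
Suppose that an $(m,\ell)$-pattern for $r$ rows exists and that $\F$ satisfies (\ref{eq:field}). Then there is a scalar $(n,k)$ MDS code over $\F$ in which every node has a linear scheme with batch size $\ell$ and
\begin{align*}
\gamma\le\frac{n-1}{\ell}+\Big(\Big\lceil\frac nm\Big\rceil-1\Big)\Big(1-\frac1\ell\Big)\le(n-1)\Big(\frac1\ell+\frac1m\Big).
\end{align*}
\end{theorem}

\section{Examples}

\begin{example}[Arithmetic progressions]
\label{ex:ap}
Let $r\ge(m+1)\ell-1$. Take $B=\{\ell-1,2\ell-1,\ldots,m\ell-1\}$ and $A_b=\{0,\ldots,\ell-1\}$ for all $b$. Distinct elements of $A_b$ differ by less than $\ell$, so (\ref{eq:pattern}) holds. For $(n,k)=(50,39)$, the choice $m=\ell=3$ gives $\gamma\le27$ instead of $39$. In general, taking $m$ and $\ell$ near $\sqrt r$ gives $\gamma\le(2+o(1))\,n/\sqrt r$.
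\end{example}

\begin{example}[One designated node]
\label{ex:one}
Let $r=2\ell-1$, $B=\{\ell-1\}$ and $A_{\ell-1}=\{0,\ldots,\ell-1\}$. Choose $t_i$ as in Section~\ref{sec:mds}, but leave $t_j=0$ for all $j\ne i$. By (\ref{eq:rankone}), every helper of node $i$ sends one symbol. So node $i$ has $\gamma=2(n-1)/(r+1)$, which Section~\ref{sec:limits} shows to be optimal.
\end{example}

\section{Generalization: Patterns of Nearly Linear Size}

In Example~\ref{ex:ap} each row of $B$ is surrounded by an interval free of other such rows, which forces $m\ell\le r$. To make both $m$ and $\ell$ nearly as large as $r$, we let the set $A_b$ depend on $b$. View the row indices as lattice points, place $B$ on a sphere, and let the differences of $A_b$ be tangent to the sphere at $b$. A nonzero tangent step always leaves the sphere.

\begin{lemma}
\label{lem:sphere}
Let $\nu\ge2$ and $s\ge1$ be integers with $(3s)^\nu\le r$, and let $N=\lceil s^{\nu-2}/(3\nu)\rceil$. Then an $(N,N)$-pattern for $r$ rows exists.
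\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:sphere}.
\end{IEEEproof}

\begin{theorem}
\label{thm:main}
Let $2\le k\le n-2$, and let $\F$ be any field satisfying (\ref{eq:field}). There is a scalar $(n,k)$ MDS code over $\F$ in which every node has a linear scheme with batch size $\ell\le r$ and
\begin{align*}
\gamma\le\frac{n-1}{r}\exp\big(5\sqrt{\ln r}\big).
\end{align*}
\end{theorem}
\begin{IEEEproof}
Put $x=\sqrt{\ln r}$. If $x\le5$, then $e^{5x}\ge r$, and downloading $k$ symbols of a Reed--Solomon code suffices.

Otherwise let $\nu=\lceil x\rceil$ and $s=\lfloor r^{1/\nu}/3\rfloor$. Since $r^{1/\nu}\ge e^{x^2/(x+1)}\ge e^{x-1}>3$, we have $s\ge r^{1/\nu}/6$. Lemma~\ref{lem:sphere} and Theorem~\ref{thm:pattern} give $\ell=N\le r$ and
\begin{align*}
\gamma\le\frac{2(n-1)}{N}\le\frac{6\nu\,(n-1)}{(r^{1/\nu}/6)^{\nu-2}}=\frac{n-1}{r}\cdot\nu\,6^{\nu-1}\,r^{2/\nu}.
\end{align*}
Finally, $\nu\le e^x$, $6^{\nu-1}\le e^{2x}$ and $r^{2/\nu}\le e^{2x}$.
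\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:main} is an asymptotic statement, and we have not optimized its constant. For small $r$, Example~\ref{ex:ap} is the useful form. The saving is in network traffic only, since each helper still reads its whole batch.
\end{remark}

\begin{remark}
In systematic form, a change to one data symbol alters exactly $r$ parity symbols, all in the same stripe. Viewed as an array code, a batch thus has diagonal encoding matrices and optimal update. Codes with diagonal encoding matrices need $\ell$ exponential in $k$ to meet (\ref{eq:cutset}) exactly \cite{TWB}. Theorem~\ref{thm:main} comes within $r^{o(1)}$ of it with $\ell\le r$.
\end{remark}

\section{Limits of Linear Repair}
\label{sec:limits}

A generalized Reed--Solomon code has a parity-check matrix with entries $w_ja_j^e$, where the $a_j$ are distinct and the $w_j$ are nonzero. For such a code the matrices in (\ref{eq:align}) are scaled values of one matrix polynomial. A determinant then limits the total loss of rank.

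\begin{theorem}
\label{thm:limits}
The following hold over every field, for every node and every batch size.
\begin{enumerate}
\item[$(a)$] Every linear scheme for a generalized Reed--Solomon code has $\gamma\ge k$.
\item[$(b)$] Every linear scheme for a scalar MDS code with $k\ge2$ has $\gamma\ge2(n-1)/(r+1)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:limits}.
\end{IEEEproof}

Part $(b)$ and Theorem~\ref{thm:main} together prove (\ref{eq:main}). For odd $r$, Example~\ref{ex:one} attains the bound in $(b)$ at a designated node. Part $(a)$ shows that the advantage of nonlinear repair found in \cite{ConTamo} survives when the linear scheme may use arbitrarily many stripes.

\section{Typical Codes}
\label{sec:typical}

The codes (\ref{eq:code}) are special, but a gain over $k$ is not. For a typical code we use a different alignment. We find a quadratic form $Q$ that vanishes at the columns of the helpers but not at the column of the failed node, and we choose $\bM$ with $\bM(\bh)^2=Q(\bh)\bI$. A matrix of square zero has at most half the full rank, so all helpers are aligned at once.

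\begin{theorem}
\label{thm:typical}
\begin{enumerate}
\item[$(a)$] Let $s$ be the least integer with $\binom s2\ge k$, and assume $r\ge s$. Let $\bH=[\bA\mid\bI]$ with $\bA$ uniform in ${\sf GF}(q)^{r\times k}$. With probability at least $1-2kr/q$, every node has a linear scheme with batch size $2^s$ and
\begin{align*}
\gamma\le\frac{k+s-1}{2}\le\frac{k+\lceil\sqrt{2k}\,\rceil}{2}.
\end{align*}
The same bound holds for almost every real or complex $\bH$.
\item[$(b)$] Let $k\ge r$, and let $\bH$ be real or complex with entries algebraically independent over $\mathbb{Q}$, as is true of almost every $\bH$. Then every linear scheme has $\gamma\ge(n-1)/\sqrt{2r-1}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:typical}.
\end{IEEEproof}

\begin{remark}
The random code in $(a)$ is MDS with probability tending to one as $q$ grows. For $k=r=3$ its bandwidth is $5/2$ at every node, which is optimal by Theorem~\ref{thm:limits}$(b)$. Part $(b)$ shows that, over the reals, a generic choice of code cannot replace the construction in Theorem~\ref{thm:main}.
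\end{remark}

\section{Conclusion}

We have shown that a scalar MDS code can be repaired linearly over its own field with bandwidth $n/r^{1-o(1)}$, and that this exponent is optimal. No subfield is needed, and the encoder treats all stripes alike. The gain comes from changing one entry per column of a Reed--Solomon parity-check matrix, although Reed--Solomon codes themselves admit no gain.

Three points remain unsettled. We do not know whether the factor $\exp(O(\sqrt{\ln r}))$ in (\ref{eq:main}) can be replaced by a constant. At fixed rate, our MDS argument needs a field of size exponential in $n$. Finally, Theorem~\ref{thm:typical} leaves a polynomial gap for typical codes.

\appendices

\section{Proof of Lemma~\ref{lem:char}}
\label{app:char}

Suppose that (\ref{eq:align}) holds. The parity checks give
\begin{align*}
\sum_j\bM(\bh_j)\bc_j=\sum_e\bM_e\sum_jh_{e,j}\bc_j=\mathbf{0}.
\end{align*}
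Factor $\bM(\bh_j)=\mathbf{D}_j\mathbf{P}_j$, where $\mathbf{P}_j$ has $\beta_j$ rows. Then $\bc_i=-\bM(\bh_i)^{-1}\sum_{j\ne i}\mathbf{D}_j\mathbf{P}_j\bc_j$, which is a linear scheme.

Conversely, suppose that $\bc_i=\sum_{j\ne i}\mathbf{D}_j\mathbf{P}_j\bc_j$ for every batch. Put $\mathbf{N}_i=\bI$ and $\mathbf{N}_j=-\mathbf{D}_j\mathbf{P}_j$, so that $\sum_j\mathbf{N}_j\bc_j=\mathbf{0}$. Apply this to batches in which only stripe $v$ is nonzero, and read coordinate $u$. The vector $((\mathbf{N}_j)_{u,v})_{j=1}^n$ is orthogonal to every codeword, so it is a combination of the rows of $\bH$. Let $(\bM_e)_{u,v}$ be the coefficient of row $e$. Then $\bM(\bh_j)=\mathbf{N}_j$ for all $j$, and (\ref{eq:align}) follows.

\section{Proof of Lemma~\ref{lem:sphere}}
\label{app:sphere}

On $\{s,\ldots,2s-1\}^\nu$, the integer $\|\mathbf{b}\|^2$ takes at most $\nu(3s^2-4s+1)+1\le3\nu s^2$ values. Some value is therefore taken at least $s^{\nu-2}/(3\nu)$ times. Let $\widetilde B$ consist of $N$ vectors with that value.

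Fix $\mathbf{b}\in\widetilde B$. On $\{0,\ldots,s-1\}^\nu$, the integer $\langle\mathbf{b},\mathbf{u}\rangle$ takes at most $\nu(2s-1)(s-1)+1\le2\nu s^2$ values. Hence there is a set $\widetilde A_{\mathbf{b}}$ of $N$ such vectors on which it is constant.

For distinct $\mathbf{u},\mathbf{v}\in\widetilde A_{\mathbf{b}}$, the coordinates of $\mathbf{b}+\mathbf{u}-\mathbf{v}$ lie in $\{1,\ldots,3s-2\}$. Since $\langle\mathbf{b},\mathbf{u}-\mathbf{v}\rangle=0$, we have
\begin{align*}
\|\mathbf{b}+\mathbf{u}-\mathbf{v}\|^2=\|\mathbf{b}\|^2+\|\mathbf{u}-\mathbf{v}\|^2>\|\mathbf{b}\|^2 .
\end{align*}
So $\mathbf{b}+\mathbf{u}-\mathbf{v}\notin\widetilde B$.

The map $\varphi(\mathbf{z})=\sum_{t=1}^\nu z_t(3s)^{t-1}$ is additive, and it sends $\{0,\ldots,3s-1\}^\nu$ injectively into $\{0,\ldots,r-1\}$. Therefore $B=\varphi(\widetilde B)$ and $A_{\varphi(\mathbf{b})}=\varphi(\widetilde A_{\mathbf{b}})$ satisfy (\ref{eq:pattern}).

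\section{Proof of Theorem~\ref{thm:limits}}
\label{app:limits}

\subsection{Reed--Solomon Codes}

Take matrices as in Lemma~\ref{lem:char}, and let $\mathbf{R}(z)=\sum_e\bM_ez^e$. Then $\bM(\bh_j)=w_j\mathbf{R}(a_j)$. The polynomial $\det\mathbf{R}(z)$ has degree at most $(r-1)\ell$, and it is nonzero because it does not vanish at $a_i$.

Suppose that $\mathbf{R}(a_j)$ has a kernel of dimension $\delta_j$. After a constant change of basis, $\delta_j$ columns of $\mathbf{R}(z)$ are divisible by $z-a_j$. So $(z-a_j)^{\delta_j}$ divides the determinant. Since $\delta_j\ge\ell-\beta_j$, we obtain
\begin{align*}
\sum_{j\ne i}(\ell-\beta_j)\le(r-1)\ell .
\end{align*}
This says that $\sum_{j\ne i}\beta_j\ge(n-r)\ell=k\ell$.

\subsection{Arbitrary MDS Codes}

Ranks do not change under field extension, so we may assume that $\F$ is infinite. Let $S$ be any set of $r+1$ helpers. The columns of $\bH$ in $S\cup\{i\}$ form a parity-check matrix of an $(r+2,2)$ MDS code. The same matrices $\bM_e$ give a linear scheme for node $i$ of this code.

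The generator columns of this code are pairwise independent vectors in $\F^2$. After a change of basis they have the form $g_j(1,a_j)^t$, with $g_j\ne0$ and distinct $a_j$. By the duality of generalized Reed--Solomon codes \cite{MS}, the code has a parity-check matrix with entries $w_ja_j^e$. Part $(a)$ gives $\sum_{j\in S}\beta_j\ge2\ell$. Averaging over $S$ yields $\sum_{j\ne i}\beta_j\ge2\ell(n-1)/(r+1)$.

\section{Proof of Theorem~\ref{thm:typical}}
\label{app:typical}

\subsection{Upper Bound}

Fix a set $R$ of $s$ rows of $\bH$. These rows involve only the $k$ systematic nodes and $s$ of the parity nodes. Let $\mathbf{x}_j\in\F^s$ be the restriction of $\bh_j$ to $R$. For the $s$ parity nodes these are the unit vectors.

We first show that a quadratic form can take arbitrary values at these $k+s$ vectors. Choose $k$ distinct pairs $\{e,f\}\subseteq R$, and form the $k\times k$ matrix whose entries are the products $A_{e,j}A_{f,j}$. Its determinant is a polynomial of degree $2k$ in the entries of $\bA$. The polynomial is nonzero, since the matrix is the identity when column $j$ is the indicator vector of the $j$th pair. By the Schwartz--Zippel lemma \cite{Schwartz}, it vanishes with probability at most $2k/q$.

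Suppose that it does not vanish. The squares $x_e^2$ can be used to set the values at the unit vectors. The chosen products $x_ex_f$ vanish at the unit vectors, and can then be used to set the other $k$ values. In particular, for each of the $k+s$ nodes $i$ there is a quadratic form $Q$ with $Q(\mathbf{x}_i)=1$ and $Q(\mathbf{x}_j)=0$ at the other $k+s-1$ nodes.

Write $Q(\mathbf{x})=\sum_{e\in R}x_eL_e(\mathbf{x})$ with linear forms $L_e$. On the exterior algebra of $\F^s$, which has dimension $\ell=2^s$, let $\mathbf{E}_e$ be exterior multiplication by the $e$th basis vector and let $\mathbf{C}_e$ be the corresponding contraction. The $\mathbf{E}_e$ anticommute and square to zero, as do the $\mathbf{C}_e$, and $\mathbf{E}_e\mathbf{C}_f+\mathbf{C}_f\mathbf{E}_e=\delta_{ef}\bI$. Therefore, in any characteristic,
\begin{align*}
\bM(\mathbf{x})=\sum_{e\in R}\big(x_e\mathbf{E}_e+L_e(\mathbf{x})\mathbf{C}_e\big)\qquad\text{satisfies}\qquad\bM(\mathbf{x})^2=Q(\mathbf{x})\bI .
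\end{align*}
This matrix is linear in $\mathbf{x}$. It is invertible at $\mathbf{x}_i$, has rank at most $\ell/2$ at the other $k+s-1$ nodes, and is zero at the remaining parity nodes. Lemma~\ref{lem:char} gives $\gamma\le(k+s-1)/2$, and $s\le\lceil\sqrt{2k}\,\rceil+1$ by the choice of $s$.

At most $r$ sets $R$ are needed to cover all nodes, so a union bound gives the stated probability. Over $\mathbb{R}$ or $\mathbb{C}$, almost every $\bH$ can be brought to the form $[\bA\mid\bI]$ with none of these determinants vanishing.

\subsection{Lower Bound}

A real scheme is also a complex one, so we work over $\mathbb{C}$. Call a $(2r,r)$ code \emph{generic} if it has a parity-check matrix $[\bA\mid\bI]$ in which the entries of $\bA$ are algebraically independent over $\mathbb{Q}$. Permuting coordinates replaces $\bA$ by a matrix whose entries generate the same field, so it preserves genericity. The dual code has parity-check matrix $[\bI\mid-\bA^t]$, so it is generic as well.

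If node $i$ of one generic code has a scheme with batch size $\ell$ and downloads $(\beta_j)$, then so does node $i$ of every other. Indeed, the isomorphism $\mathbb{Q}(\bA)\to\mathbb{Q}(\bA')$ extends to an embedding into $\mathbb{C}$ of the finitely generated field containing the entries of the $\bM_e$. Field embeddings preserve ranks.

Now fix a generic code and such a scheme, with matrices $\mathbf{N}_j=\bM(\bh_j)$. Let $\pi$ be any permutation of the $2r-1$ helpers. By the last two paragraphs, node $i$ of the dual code has a scheme with matrices $\mathbf{N}'_j$, where $\mathbf{N}'_i$ is invertible and $\rank\,\mathbf{N}'_j\le\beta_{\pi(j)}$ for $j\ne i$.

Each entry of the family $(\mathbf{N}_j)_j$ is a dual codeword, and each entry of $(\mathbf{N}'_j)_j$ is a codeword. Hence $\sum_j\mathbf{N}_j\otimes\mathbf{N}'_j=\mathbf{0}$, and
\begin{align*}
\ell^2=\rank(\mathbf{N}_i\otimes\mathbf{N}'_i)\le\sum_{j\ne i}\beta_j\beta_{\pi(j)} .
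\end{align*}
Averaging over $\pi$ gives $\sum_{j\ne i}\beta_j\ge\ell\sqrt{2r-1}$.

Finally, let $k\ge r$. Any $2r$ columns of $\bH$ that include column $i$ define a generic $(2r,r)$ code, and the scheme restricts to that code. So any $2r-1$ helpers send at least $\ell\sqrt{2r-1}$ symbols in total. Averaging over these sets of helpers gives $\gamma\ge(n-1)/\sqrt{2r-1}$.

\end{document}
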